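\documentclass[reqno]{amsart}
\usepackage{amssymb,amsmath}

\newcommand{\BO}{\mathcal{BO}}
\newcommand{\SBO}{\mathcal{SBO}}
\newcommand{\mcC}{\mathcal{C}}
\newcommand{\cl}{\operatorname{cl}}
\newcommand{\inn}{\operatorname{in}}
\newcommand{\out}{\operatorname{out}}
\newcommand{\op}{\mathrm{op}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\begin{document}

\title{A proof of Ingleton's conjecture on excluded minors for base-orderability}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Ingleton conjectured that each of his critical graphs $\Delta$ yields an excluded minor $M(\Delta)$ for base-orderability. We prove this conjecture, as formulated by Bonin and Savitsky, for all critical graphs, with or without obstructions. We find all $k$ for which $M(\Delta)$ is an excluded minor for $k$-base-orderability, and we show that it is one for strong base-orderability exactly when $\Delta$ has no obstruction. Conversely, each excluded minor for base-orderability is a weak-map image of some $M(\Delta)$. We also prove that every strongly base-orderable matroid is a minor of a base-orderable excluded minor for strong base-orderability, and that every $k$-base-orderable matroid is a minor of an excluded minor for $k$-base-orderability.
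\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

How freely can elements be traded between two bases of a matroid? Brualdi \cite{brualdi} showed that each element of the first basis can be swapped with some element of the second so that both sets remain bases. He also showed that there is a bijection between the bases along which every single replacement in the first basis gives a basis. One bijection need not serve both bases at once, as $M(K_4)$ shows. This leads to the following properties.

\begin{definition}\label{def:bo}
Let $k\ge1$. A matroid is \emph{$k$-base-orderable} if for all bases $S_1$ and $S_2$ there is a bijection $\sigma\colon S_1\to S_2$ such that $(S_1-I)\cup\sigma(I)$ and $(S_2-\sigma(I))\cup I$ are bases whenever $I\subseteq S_1$ and $|I|\le k$. It is \emph{base-orderable} if this holds for $k=1$, and \emph{strongly base-orderable} if it holds for all $k$.
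\end{definition}

We write $k$-$\BO$, $\BO$, and $\SBO$ for these classes, all of which are minor-closed. Transversal matroids lie in $\SBO$ \cite{bruscr}. The excluded minors for $\BO$ are known among binary matroids \cite{desousa}, ternary matroids \cite{oxleyternary}, and paving matroids \cite{bs}. For more recent work on relaxations of strong base-orderability, see \cite{berczi,horsch}.

Ingleton \cite{ingleton} traced the failure of base-orderability to certain digraphs, which he called critical graphs. He conjectured that each critical graph $\Delta$ gives an excluded minor $M(\Delta)$ for $\BO$, but he defined $M(\Delta)$ only when $\Delta$ has no obstruction (see Section~\ref{sec:critical}). Bonin and Savitsky \cite{bs}, whose account of Ingleton's paper we follow, defined $M(\Delta)$ in all cases. They stated the conjecture in two parts, Conjecture 5.9 for graphs without obstructions and Conjecture 5.12 for graphs with them, and checked both by computer up to rank nine. Extending a case announced by Ingleton, they proved the first part when the non-isolated vertices of $\Delta$ fall into four classes of twins. We know of no later progress on either part.

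In Section~\ref{sec:conj} we prove both parts, and we obtain the exact range in the whole hierarchy. Theorem~\ref{thm:main} states that $M(\Delta)$ is an excluded minor for $k$-$\BO$ if and only if $k<m(\Delta)$, where $m(\Delta)\ge2$ is read off from the first and last strong components of $\Delta$. It is an excluded minor for $\SBO$ if and only if $\Delta$ has no obstruction, as the computations in \cite{bs} suggested. Section~\ref{sec:critical} describes the bases of $M(\Delta)$ by matchings, and Section~\ref{sec:intersect} contains the main combinatorial argument.

Generalizing an example of Ingleton, Bonin and Savitsky also constructed, for each $k\ge2$, about $k^2/4$ excluded minors for $\SBO$ that lie in $(k-1)$-$\BO$ but not in $k$-$\BO$. In Section~\ref{sec:sbo} we extend their family so far that every strongly base-orderable matroid is a minor of one of its members. This family is also what lets us handle obstructions. In Section~\ref{sec:others} we show that every excluded minor for $\BO$ is a weak-map image of some $M(\Delta)$, and that every matroid in $k$-$\BO$ is a minor of an excluded minor for $k$-$\BO$. The models for these containment results are the theorems of Mayhew, Newman, and Whittle \cite{mnw} on real-representable matroids and of Mayhew \cite{mayhew} on gammoids.

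Our matroid terminology is that of Oxley \cite{oxley}, and we abbreviate $(S-\{e\})\cup\{f\}$ to $S-e+f$. In a digraph, $\inn(U)$ and $\out(U)$ are the sets of in-neighbors and out-neighbors of the vertices in $U$. We write $U\to U'$ if $u\to u'$ is an arc for all $u\in U$ and $u'\in U'$. An arc \emph{enters} a set if its head is in the set and its tail is not. A set of vertices is \emph{initial} if no arc enters it. Numbered references to \cite{bs} follow the arXiv version.

\section{Background on pairings and matroid unions}\label{sec:background}

A bijection as in Definition~\ref{def:bo} fixes $S_1\cap S_2$, so we may use the following language. A \emph{pairing} of $S_1$ and $S_2$ is a partition of their symmetric difference into pairs, each having one element in $S_1$ and one in $S_2$. A \emph{selection} consists of $S_1\cap S_2$ and one element from each pair. A pairing is a \emph{$k$-ordering} if every selection $W$ with $|W-S_1|\le k$ or $|W-S_2|\le k$ is a basis. It is a \emph{strong ordering} if every selection is a basis.

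We use the next result, from \cite[Section 6.2 and Theorem 7.1]{bs}, without further comment.

\begin{theorem}
The classes $k$-$\BO$ and $\SBO$ contain all gammoids, and they are closed under minors, duals, direct sums, free extensions, and matroid unions.
\end{theorem}

The following two lemmas are also from \cite{bs}; see Lemma 2.4 and the proof of Theorem 9.3 there.

\begin{lemma}\label{lem:test}
Let $\mcC$ be $k$-$\BO$ or $\SBO$, and let $M\notin\mcC$ have rank $r$ and $2r$ elements. The following are equivalent:
\begin{enumerate}
\item $M$ is an excluded minor for $\mcC$;
\item all single-element contractions of $M$ are in $\mcC$;
\item any two intersecting bases of $M$ have a $k$-ordering (respectively, a strong ordering).
\end{enumerate}
\end{lemma}

\begin{proof}
Clearly (1) implies (2), and (2) implies (3). Two bases of a proper minor extend, by a common set, to bases of $M$ that share an element or both miss one. Since $|E(M)|=2r$, these bases intersect. So (3) implies (1).
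\end{proof}

\begin{lemma}\label{lem:clones}
Let $S_1$ and $S_2$ be bases of $M$, and let $e\in S_1-S_2$ and $f\in S_2-S_1$. Assume that transposing $e$ and $f$ is an automorphism of $M$. Then $S_2-f+e$ is a basis, and adjoining $\{e,f\}$ to a $k$-ordering of $S_1$ and $S_2-f+e$ gives a $k$-ordering of $S_1$ and $S_2$.
\end{lemma}

\begin{proof}
Each new selection is an old selection or the image of one under the transposition.
\end{proof}

Let $M_1,\dots,M_n$ be matroids on one ground set, with rank functions $r_1,\dots,r_n$. By the matroid union theorem \cite[Section 11.3]{oxley}, a set $S$ is independent in $M_1\vee\dots\vee M_n$ if and only if $\sum_i r_i(Z)\ge|Z|$ for all $Z\subseteq S$. Applying this to contractions gives the next lemma.

\begin{lemma}\label{lem:union}
Let $e\in S$ be a non-loop in exactly two of $M_1,\dots,M_n$. Then $S-e$ is independent in $(M_1/e)\vee\dots\vee(M_n/e)$ if and only if $\sum_i r_i(Z)\ge|Z|+1$ whenever $e\in Z\subseteq S$.
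\end{lemma}

\section{A large family of excluded minors for $\SBO$}\label{sec:sbo}

Let $X$ and $Y$ be disjoint nonempty sets of sizes $s$ and $t$, and let $V=X\cup Y$. A \emph{coupled pair} consists of matroids $G_X$ and $G_Y$ on $V$ such that $X$ is a basis of $G_X$ and $Y$ is a basis of $G_Y$. Its \emph{digraph} has vertex set $V$. For $x\in X$ and $y\in Y$, it has the arc $x\to y$ if $X-x+y$ is a basis of $G_X$, and the arc $y\to x$ if $Y-y+x$ is a basis of $G_Y$. Any bipartite digraph with sides $X$ and $Y$ is the digraph of its \emph{transversal pair}, in which $G_X$ has the presentation $(\{x\}\cup\out(x):x\in X)$ and $G_Y$ is defined likewise.

Let $A_*$ and $B_*$ be two further disjoint sets. Form $M_X$ from $G_X$ by adding the elements of $B_*$ freely and those of $A_*$ as loops. Form $M_Y$ from $G_Y$ by adding the elements of $A_*$ freely and those of $B_*$ as loops. Denote their rank functions by $r_X$ and $r_Y$.

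\begin{lemma}\label{lem:rank}
\begin{enumerate}
\item If $U\subseteq V$, then $r_X(U)+r_Y(U)\ge|U|$, and the inequality is strict unless $U$ is initial.
\item Let $S$ span both $M_X$ and $M_Y$, let $Z\subseteq S$, and let $U=Z\cap V$. Then $r_X(Z)+r_Y(Z)$ is either at least $|Z|+s+t-|S|$ or equal to $r_X(U)+r_Y(U)+|Z-V|$.
\end{enumerate}
\end{lemma}

\begin{proof}
We have $r_X(U)\ge|U\cap X|$, strictly so if an arc $x\to y$ enters $U$. The same holds with $X$ and $Y$ interchanged, which gives (1). If $Z$ spans one of the two matroids, then its rank in the other is deficient by at most $|S-Z|$, so the first alternative in (2) holds. If $Z$ spans neither, then the second holds by the definition of free extension.
\end{proof}

For the rest of this section, assume that the digraph is strongly connected and has no two opposite arcs, so $s,t\ge2$. Take $|A_*|=t$ and $|B_*|=s$, and let $\widehat N=M_X\vee M_Y$. By Lemma~\ref{lem:rank}, the bases of $\widehat N$ are the $(s+t)$-sets that span both $M_X$ and $M_Y$. One of them is $V$.

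Since the digraph has no sink, $V-v$ spans both matroids for each $v\in V$. Hence $V-v+u$ is a basis for every $u\notin V$. It follows that the bases of $\widehat N$ other than $V$ are the bases of a matroid $N$. Indeed, if $S_1,S_2\ne V$ and an exchange from $S_2$ gives $S_1-e+f=V$, then any element of $S_2-V$ can be used in place of $f$.

The matroids $M_\beta$ of \cite[Section 9]{bs} are the matroids $N$ that arise from transversal pairs when $s=t$ and the digraph is a directed $4$-cycle with its vertices replaced by sets of twins.

\begin{theorem}\label{thm:N}
Let $G_X$ and $G_Y$ be strongly base-orderable, and let $\mu=\min\{s,t\}$. The matroid $N$ has the following properties:
\begin{enumerate}
\item it is not $\mu$-base-orderable;
\item it is an excluded minor for $\SBO$, and for $k$-$\BO$ whenever $k\ge\mu$;
\item it is $(\mu-1)$-base-orderable;
\item it has $G_Y$ as a minor.
\end{enumerate}
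\end{theorem}

\begin{proof}
Consider a $1$-ordering of the bases $A_*\cup X$ and $B_*\cup Y$. If it paired $x\in X$ with $y\in Y$, then $X-x+y$ would span $G_X$ and $Y-y+x$ would span $G_Y$, giving two opposite arcs. So it pairs $X$ with $B_*$ and $Y$ with $A_*$. Thus $V$ is a selection that differs from the two bases in $t$ and $s$ elements, respectively. This proves (1).

For (2), we check condition (2) of Lemma~\ref{lem:test}. If $u\notin V$, then $N/u=\widehat N/u\in\SBO$. Let $z\in V$, and let $M_0$ be the rank-one matroid on $E(N)$ whose set of loops is $V$. We claim that
\[
N/z=(M_X/z)\vee(M_Y/z)\vee(M_0/z),
\]
which is in $\SBO$. Let $S$ be a basis of $N$, and let $z\in Z\subseteq S$. If $Z\not\subseteq V$, then $r_X(Z)+r_Y(Z)\ge|Z|$ and $Z$ has rank one in $M_0$. If $Z\subseteq V$, then $Z$ is a nonempty proper subset of $V$, so it is not initial and $r_X(Z)+r_Y(Z)\ge|Z|+1$. By Lemma~\ref{lem:union}, $S-z$ is independent in the union. The union therefore has rank $s+t-1$, the sum of the ranks of its three terms. So if $S'$ is any basis of the union, then $S'+z$ spans $M_X$ and $M_Y$ and is not $V$. The claim follows.

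By (2) and Lemma~\ref{lem:clones}, to prove (3) it suffices to treat disjoint bases $S_1$ and $S_2$ such that neither $A_*$ nor $B_*$ meets both. Since neither basis is $V$, one contains $A_*$ and the other contains $B_*$. Thus $|V-S_i|\ge\mu$ for both $i$, and a strong ordering in $\widehat N$ is a $(\mu-1)$-ordering in $N$.

Finally, for a $t$-subset $U$ of $V$, the set $U\cup B_*$ is a basis of $N$ if and only if $U$ spans $G_Y$. So $N/B_*\backslash A_*=G_Y$.
\end{proof}

\begin{corollary}\label{cor:sbo}
For each $k\ge1$, every strongly base-orderable matroid is a minor of a $k$-base-orderable excluded minor for $\SBO$.
\end{corollary}

\begin{proof}
Take the direct sum of the given matroid with $U_{k,2k}$, then a free extension, and then a free coextension. The resulting matroid $G\in\SBO$ has no loops or coloops, and its rank and corank are at least $k$. Let $Y_0$ be a basis of $G$ with complement $X_0$. Put $X=X_0+x^*$ and $Y=Y_0+y^*$, where $x^*$ and $y^*$ are new.

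Let $G_Y$ be the direct sum of $G$ and the circuit $\{x^*,y^*\}$. Let $G_X$ be the direct sum of the circuit $X_0+y^*$ and the rank-one uniform matroid on $Y_0+x^*$. The arcs are those given by $X_0\to y^*\to x^*\to Y_0$, together with some arcs from $Y_0$ to $X_0$ that cover $X_0\cup Y_0$. So the digraph is strongly connected and has no opposite arcs. Apply Theorem~\ref{thm:N}.
\end{proof}

\section{Critical graphs and the bases of $M(\Delta)$}\label{sec:critical}

\begin{definition}
Let $A$ and $B$ be disjoint $r$-sets, and let $X\subseteq A$ and $Y\subseteq B$ have sizes $s$ and $t$, with $s+t=r+1$. A \emph{critical graph} $\Delta$ on $E=A\cup B$ consists of an orientation $T$ of the complete bipartite graph between $X$ and $Y$ that has no source or sink, with the other elements of $E$ isolated.
\end{definition}

We reserve the word \emph{vertex} for the elements of $V=X\cup Y$. Put $A'=A-X$ and $B'=B-Y$, so $|A'|=t-1$ and $|B'|=s-1$. Arcs from $X$ to $Y$ are \emph{forward}, and the others are \emph{backward}.

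An \emph{obstruction} is a pair of nonempty proper subsets $K\subset X$ and $L\subset Y$ for which $K\cup L$ is initial. As $T$ has no source or sink, every nonempty proper initial subset of $V$ has this form. Thus $\Delta$ has no obstruction exactly when $T$ is strongly connected. In that case set $P=R=V$ and $m(\Delta)=\infty$.

Otherwise there are a least and a greatest obstruction \cite[Proposition 5.5]{bs}. Let $P$ be the least nonempty initial set, and let $V-R$ be the greatest proper one. Then $P$ and $R$ are disjoint, and $T[P]$ and $T[R]$ are strongly connected. Set
\[
m(\Delta)=\min\{|P\cap X|,\ |P\cap Y|,\ |R\cap X|,\ |R\cap Y|\}.
\]
Since both subgraphs contain directed cycles, $m(\Delta)\ge2$.

For nonempty sets $L\subseteq Y$ and $K\subseteq X$, let $F(L)=A'\cup L\cup\inn(L)$ and $F(K)=B'\cup K\cup\inn(K)$. An $r$-subset $S$ of $E$ is \emph{admissible} if, for all such $L$ and $K$,
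\begin{equation}\label{eq:adm}
|S\cap F(L)|\le t-1+|\inn(L)|\quad\text{and}\quad |S\cap F(K)|\le s-1+|\inn(K)|.
\end{equation}

Bonin and Savitsky define the rank-$r$ matroid $M(\Delta)$ by its cyclic flats \cite[Propositions 5.8 and 5.10]{bs}. These include $\varnothing$ and $E$. They include each $F(L)$ for which $\inn(L)\ne X$ and $L$ is the largest subset of $Y$ with its set of in-neighbors, and likewise each $F(K)$; the ranks are the bounds in \eqref{eq:adm}. If there is an obstruction, there are two more: $P$, of rank $|P|-1$, and $E-R$, of rank $r-1$. An $r$-set is a basis exactly when it meets each cyclic flat in at most as many elements as the rank of that flat. Hence
\begin{equation}\label{eq:bases}
S\text{ is a basis of }M(\Delta)\iff S\text{ is admissible, }P\not\subseteq S,\text{ and }S\cap R\ne\varnothing.
\end{equation}
When there is no obstruction, the last two conditions hold for every $r$-set. In all cases, no basis contains a nonempty initial subset of $V$.

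Let $E_X=X\cup B'$ and $E_Y=Y\cup A'$. For an $r$-set $S$, define
\[
\kappa(S)=s-|S\cap E_X|\quad\text{and}\quad\lambda(S)=t-|S\cap E_Y|.
\]
Then $\kappa(S)+\lambda(S)=1$, so exactly one of the two numbers is positive. In this section and the next, $M_X$ and $M_Y$ are the matroids obtained from the transversal pair of $T$ by taking $A_*=A'$ and $B_*=B'$.

\begin{lemma}\label{lem:adm}
For an $r$-subset $S$ of $E$, the following are equivalent:
\begin{enumerate}
\item $S$ is admissible;
\item $S$ spans both $M_X$ and $M_Y$;
\item the arcs entering $S$ include a matching of at least $\kappa(S)$ forward arcs and a matching of at least $\lambda(S)$ backward arcs.
\end{enumerate}
\end{lemma}

\begin{proof}
The set $S$ spans $M_X$ if and only if it contains a transversal of $(B'\cup\{x\}\cup\out(x):x\in X)$. We may let each $x\in X\cap S$ represent its own set, and elements of $B'$ can represent any sets. So this happens if and only if at least $|X-S|-|B'\cap S|=\kappa(S)$ vertices of $X-S$ can be matched to out-neighbors in $S$.

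By Hall's theorem, it fails if and only if, for some nonempty $J\subseteq X$, the set $S$ has fewer than $|J|$ elements in $B'\cup J\cup\out(J)$. Equivalently, $S$ has more than $t-1+|X-J|$ elements in $A'\cup(X-J)\cup(Y-\out(J))$. If so, then $L=Y-\out(J)$ is nonempty and violates \eqref{eq:adm}, since $\inn(L)\subseteq X-J$. Conversely, if $L$ violates \eqref{eq:adm}, then $J=X-\inn(L)$ is such a set. The same argument applies to $M_Y$.
\end{proof}

Let $\Delta^{\op}$ be obtained by reversing all arcs, which interchanges $P$ and $R$. Since $\lambda(E-S)=\kappa(S)$, condition (3) shows that $S$ is admissible for $\Delta$ if and only if $E-S$ is admissible for $\Delta^{\op}$. We recover the equality $M(\Delta)^*=M(\Delta^{\op})$ noted in \cite{ingleton,bs}. Appeals to duality below refer to these facts.

A matroid on $E$ \emph{carries} $\Delta$ if $A$ and $B$ are bases, $y\in\cl(A'\cup\inn(y))$ for all $y\in Y$, and $x\in\cl(B'\cup\inn(x))$ for all $x\in X$. In the terms of \cite{bs}, this says that $\Delta$ is a subgraph of the basis-exchange digraph of $A$ and $B$. By \eqref{eq:bases} and Lemma~\ref{lem:adm}, $M(\Delta)$ carries $\Delta$.

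\begin{lemma}\label{lem:forced}
Let $M$ carry $\Delta$, and let $U\subseteq V$ be initial. Let $S_1\supseteq A'\cup(U\cap X)$ and $S_2\supseteq B'\cup(U\cap Y)$ be bases of $M$. Every $1$-ordering of $S_1$ and $S_2$ pairs each vertex of $U\cap Y$ with an element of $A'-S_2$, and each vertex of $U\cap X$ with an element of $B'-S_1$.
\end{lemma}

\begin{proof}
A vertex $y\in U\cap Y$ is spanned by the subset $A'\cup\inn(y)$ of $S_1$. So $y\notin S_1$, and the partner of $y$ lies in that subset. Likewise, the partner of $x\in U\cap X$ lies in $B'\cup\inn(x)$. No two vertices are in-neighbors of each other, so the result follows.
\end{proof}

Taking $U=V$, $S_1=A$, and $S_2=B$ shows that $M(\Delta)\notin\BO$, since $|Y|>|A'|$.

\section{Intersecting bases of $M(\Delta)$}\label{sec:intersect}

Call a pairing \emph{admissible} if all of its selections are admissible. This section is devoted to the following result.

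\begin{proposition}\label{prop:key}
For every critical graph $\Delta$, any two intersecting bases $S_1$ and $S_2$ of $M(\Delta)$ have an admissible pairing.
\end{proposition}

\subsection{Two short cases}

\begin{lemma}\label{lem:vertex}
Proposition~\ref{prop:key} holds if some vertex lies in both bases or in neither.
\end{lemma}

\begin{proof}
By duality, we may assume that $z\in V\cap S_1\cap S_2$. If $z\in Z\subseteq S_i$, then $Z\cap V$ is not initial. Since $s+t-|S_i|=1$, Lemmas~\ref{lem:rank} and~\ref{lem:adm} give $r_X(Z)+r_Y(Z)\ge|Z|+1$. The vertex $z$ is a loop of neither $M_X$ nor $M_Y$. So, by Lemma~\ref{lem:union}, $S_i-z$ is independent in $M'=(M_X/z)\vee(M_Y/z)$.

This set has size $(s-1)+(t-1)$. Hence it is a basis of $M'$, and every basis of $M'$ spans both $M_X/z$ and $M_Y/z$. As $M'\in\SBO$, the bases $S_1-z$ and $S_2-z$ have a strong ordering. By Lemma~\ref{lem:adm}, it is an admissible pairing of $S_1$ and $S_2$.
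\end{proof}

From now on, each vertex lies in exactly one of $S_1$ and $S_2$. Put
\[
X_1=X\cap S_2,\qquad Y_1=Y\cap S_1,\qquad X_2=X\cap S_1,\qquad Y_2=Y\cap S_2.
\]
The forward arcs entering $S_i$ are those from $X_i$ to $Y_i$. The backward arcs entering $S_2$ are those from $Y_1$ to $X_1$.

A pair is \emph{mixed} if it has one element in $E_X$ and one in $E_Y$. A mixed pair is \emph{up} in a selection $W$ if $W$ contains its element in $E_Y$, and \emph{down} otherwise. Switching one pair from down to up raises $\kappa(W)$ by one, while switching an unmixed pair has no effect on $\kappa(W)$. A mixed pair is \emph{positive} if it is up in $S_1$, and \emph{negative} otherwise.

Let $d=\kappa(S_1)-\kappa(S_2)$. Then
\begin{equation}\label{eq:count}
\begin{split}
|E_Y\cap(S_1-S_2)|&=d+|E_Y\cap(S_2-S_1)|,\\
|E_X\cap(S_2-S_1)|&=d+|E_X\cap(S_1-S_2)|.
\end{split}
\end{equation}
So any set of disjoint pairs with $d$ more positive pairs than negative ones can be \emph{completed} to a pairing by adding unmixed pairs.

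\begin{lemma}\label{lem:same}
Proposition~\ref{prop:key} holds if $\kappa(S_1)\ge1$ and $\kappa(S_2)\ge1$.
\end{lemma}

\begin{proof}
Let $\Phi_i$ be a matching of $\kappa(S_i)$ arcs from $X_i$ to $Y_i$. Use the arcs of $\Phi_1$ and $\Phi_2$ as pairs, and complete. For a selection $W$, the number of up pairs is $\kappa(W)$, and these pairs form a matching of forward arcs entering $W$. So $W$ is admissible unless all mixed pairs are down, in which case we need one backward arc entering $W$.

Choose $x_1y_1\in\Phi_1$ and $x_2y_2\in\Phi_2$. If $y_1\to x_2$ or $y_2\to x_1$, this is the arc that we need. Otherwise $\{x_1,x_2\}\to\{y_1,y_2\}$, and we replace these two pairs by $\{x_1,x_2\}$ and $\{y_1,y_2\}$. Now $\kappa(W)$ exceeds the number of up pairs by one, and one of the four arcs on $\{x_1,x_2,y_1,y_2\}$ enters $W$. So every selection is admissible.
\end{proof}

\subsection{The remaining case}

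By the symmetries between $X$ and $Y$ and between $S_1$ and $S_2$, we may now assume that $\kappa=\kappa(S_1)$ and $\lambda=\lambda(S_2)$ are both positive. Then $d=\kappa+\lambda-1$. From the definitions,
\[
|S_1\cap A'|=|Y_2|+\kappa-1\quad\text{and}\quad|S_2\cap A'|=|Y_1|-\lambda,
\]
and there are similar equalities for $B'$. Since the two bases share an element of $A'$ or $B'$,
\begin{equation}\label{eq:common}
\bigl(|Y_1|>\lambda\text{ and }|Y_2|+\kappa\ge2\bigr)\quad\text{or}\quad\bigl(|X_1|>\kappa\text{ and }|X_2|+\lambda\ge2\bigr).
\end{equation}

A \emph{system} $(\Phi,\Psi)$ consists of a matching $\Phi$ of $\kappa$ forward arcs and a matching $\Psi$ of $\lambda$ backward arcs, both inside $X_1\cup Y_1$. Systems exist by Lemma~\ref{lem:adm}. The \emph{components} of a system are those of $\Phi\cup\Psi$; they are directed paths and directed cycles. A \emph{long path} is a path component with at least three arcs.

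Two symmetries preserve our assumptions, while interchanging $\kappa$ with $\lambda$ and $\Phi$ with $\Psi$:
\begin{enumerate}
\item[(S1)] interchange $A$ with $B$, $X$ with $Y$, and $S_1$ with $S_2$;
\item[(S2)] reverse all arcs, and replace $(S_1,S_2)$ by $(E-S_2,E-S_1)$.
\end{enumerate}
The first interchanges $X_i$ and $Y_i$, and the second fixes these sets.

\begin{lemma}\label{lem:cert}
Let $W$ be a selection of a pairing that has $j$ negative pairs. Let $\Phi$ and $\Psi$ be matchings of $\kappa+j$ forward arcs and $\lambda+j$ backward arcs, respectively. Assume that
\begin{enumerate}
\item for each of their arcs, the head lies in a mixed pair, and the tail lies in a mixed pair or outside $W$; and
\item no mixed pair meets two arcs of $\Phi$ or two arcs of $\Psi$.
\end{enumerate}
Then $W$ is admissible.
\end{lemma}

\begin{proof}
If $n$ pairs are down in $W$, then $\kappa(W)=\kappa+j-n$. An arc of $\Phi$ that does not enter $W$ meets a down pair, so at least $\kappa(W)$ arcs of $\Phi$ enter $W$. The same argument applies to $\Psi$, $\lambda(W)$, and the up pairs.
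\end{proof}

Given such matchings, a \emph{block} is a single vertex, or a set $\{x,y\}$ with $x\in X$ and $y\in Y$ that meets at most one arc of each matching. The vertices of a component with $n$ arcs can be partitioned into $n$ blocks: use singletons, except that the first two vertices of a path form one block. For a long path, the last two vertices can also form one block, and then $n-1$ blocks suffice.

\begin{proof}[Proof of Proposition~\ref{prop:key}]
Assume that there is no admissible pairing. We reach a contradiction in five steps.

\smallskip
\emph{Step 1. No system has a long path.}
Otherwise the vertices covered by that system can be partitioned into at most $\kappa+\lambda-1=d$ blocks. By \eqref{eq:count}, we can use uncovered elements to form $d$ disjoint positive pairs, each block lying in its own pair. Complete, and apply Lemma~\ref{lem:cert} with $j=0$.

\smallskip
\emph{Step 2. Some system has a component that is a path with two arcs.}
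Assume not, and take any system. Its components are cycles and single arcs. If there is no cycle, choose $xy\in\Phi$ and $y'x'\in\Psi$. If $x\to y'$, use this arc in place of $xy$; if $y'\to x$, use this arc in place of $y'x'$. Either change creates a path with two arcs.

So there is a cycle. Let $y_0\to x_1\to y_1\to x_2$ be part of it. By \eqref{eq:common} and (S1), we may assume that some $y\in Y_1$ is not covered by $\Psi$. If $y\to x_1$, use this arc in place of $y_0x_1$. If $x_1\to y$ and $\Phi$ does not cover $y$, use this arc in place of $x_1y_1$. In the remaining case, $x_1\to y$ and some arc $xy\in\Phi$ is a component. If $x\to y_1$, replace $xy$ and $x_1y_1$ by $xy_1$ and $x_1y$. If $y_1\to x$, use this arc in place of $y_1x_2$. Each of these changes opens the cycle into a long path, contrary to Step 1.

\smallskip
\emph{Step 3. If $y'\to x\to y$ is a component of a system, where $x\in X$, then $Y_2=\varnothing$.}
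Suppose that $y''\in Y_2$. By (S2), we may assume that $y''\to x$. Use $\{y',y''\}$ as an unmixed pair. Take $\{x,y\}$ as a block, and partition the other components into at most $\kappa+\lambda-2$ blocks. Since $y''\in S_2-S_1$, equation \eqref{eq:count} lets us form $d$ positive pairs from these blocks, as in Step 1, without using $y'$. Complete. Each selection omits $y'$ or $y''$. In the first case Lemma~\ref{lem:cert} applies to $(\Phi,\Psi)$, and in the second it applies after $y'x$ is replaced by $y''x$. So the pairing is admissible, a contradiction.

\smallskip
By Step 2 and (S1), we may fix a system with a component $y'\to x\to y$, where $x\in X$. Then $Y=Y_1$ by Step 3. By (S2), we may also assume that $\kappa\ge\lambda$. Let $Y^-=\inn(x)$ and $Y^+=\out(x)$.

\smallskip
\emph{Step 4. We have $|X_1|\ge2$ and $Y^-\to X_1$, and $\Psi$ covers no vertex of $Y^+$.}
First let $\kappa=\lambda=1$. By \eqref{eq:common}, $|X_1|\ge2$ and $X_2\ne\varnothing$. Every directed path with two arcs in $X_1\cup Y_1$ is now a system. So, by Step 3 and (S1), no vertex of $Y$ has both an in-neighbor and an out-neighbor in $X_1$. Hence $Y^-\to X_1$. The last assertion holds since $\Psi=\{y'x\}$.

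Now let $\kappa\ge2$, so $|X_1|\ge2$. Suppose that $x^*\to y'$ for some $x^*\in X_1$. Add this arc to $\Phi$. Remove the old arc of $\Phi$ at $x^*$ if there is one, and otherwise remove any old arc other than $xy$. The component containing $x^*\to y'\to x\to y$ ends at $y$, so it is a long path. This contradiction shows that $y'\to X_1$.

Let $y''\in Y^--y'$. If $\Psi$ does not cover $y''$, replace $y'x$ by $y''x$. If $y''x''\in\Psi$, replace $y'x$ and $y''x''$ by $y''x$ and $y'x''$. In the new system, the component containing $y''\to x\to y$ ends at $y$, so by Step 1 it has no other arcs. The previous paragraph then gives $y''\to X_1$. Thus $Y^-\to X_1$.

If $\lambda=1$, then $\Psi=\{y'x\}$. If $\lambda\ge2$, then applying (S2) to what we just proved gives $X_1\to Y^+$. In both cases $\Psi$ covers no vertex of $Y^+$.

\smallskip
\emph{Step 5. The final pairing.}
By Step 4, $\Phi$ covers $\kappa$ vertices of $Y^+$ and $\Psi$ covers $\lambda$ vertices of $Y^-$. In particular, $t\ge d+1$. Also $\inn(Y^-)\subseteq X_2$, so the nonempty set $Y^-\cup\inn(Y^-)$ lies in $S_1$ and hence is not initial. It follows that there is a path $y^+\to x_2\to y^-$ with $y^+\in Y^+$, $x_2\in X_2$, and $y^-\in Y^-$.

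If $\Phi$ does not cover $y^+$, replace $xy$ by $xy^+$. So we may assume that $x_1y^+\in\Phi$ for some $x_1\in X_1$. Choose $x_1'\in X_1-x_1$. Since $Y^-\to X_1$, we may replace $\Psi$ by a matching of $\lambda$ arcs from $Y^-$ to $X_1$ that includes $y^-x_1'$. Then $\Phi'=\Phi+x_2y^-$ and $\Psi'=\Psi+y^+x_2$ are matchings, and one component of their union contains
\[
x_1\to y^+\to x_2\to y^-\to x_1'.
\]
If $x_1$ has a predecessor in this component, then it lies in $Y^--y^-$ and so is not covered by $\Phi'$. Hence the component is a long path, and $x_2$ is not among its first two or last two vertices. The vertices covered by $\Phi'\cup\Psi'$ can therefore be partitioned into $\{x_2\}$ and at most $\kappa+\lambda=d+1$ blocks inside $X_1\cup Y_1$.

We have $Y\subseteq S_1-S_2$ and $t\ge d+1$, so \eqref{eq:count} gives an element $a\in E_Y\cap(S_2-S_1)$. Use $\{x_2,a\}$ as a negative pair. Since $x_2\in S_1-S_2$, equation \eqref{eq:count} also lets us form $d+1$ positive pairs from the other blocks, as in Step 1. Complete. By Lemma~\ref{lem:cert}, applied to $\Phi'$ and $\Psi'$ with $j=1$, this pairing is admissible.
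\end{proof}

\section{Ingleton's conjecture}\label{sec:conj}

When $\Delta$ has no obstruction, an admissible pairing is a strong ordering. Otherwise a selection may contain $P$ or miss $R$. We correct this by pairing the elements near $P$ again, using Theorem~\ref{thm:N}. Note that no selection contains $P$ if and only if some vertex of $P$ lies outside $S_1\cup S_2$ or some pair lies inside $P$.

\begin{lemma}\label{lem:repair}
Let $\Delta$ have an obstruction. Let $S_1$ and $S_2$ be bases of $M(\Delta)$ such that neither $A'$ nor $B'$ meets both $S_1-S_2$ and $S_2-S_1$. Assume that $|P-S_i|<m(\Delta)$ for some $i$. Given an admissible pairing $\pi$, there is an admissible pairing that retains all pairs of $\pi$ disjoint from $P$ and has no selection containing $P$.
\end{lemma}

\begin{proof}
We may assume that some selection of $\pi$ contains $P$. Thus $P\subseteq S_1\cup S_2$, and no pair lies inside $P$. Let $X_0=P\cap X$ and $Y_0=P\cap Y$, of sizes $s_0$ and $t_0$. Let $H$ be the union of $P$ and the pairs that meet $P$. Then $|S_1\cap H|=|S_2\cap H|=|P|$.

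For $L\subseteq Y_0$, we have $L\cup\inn(L)\subseteq P$. Let $\Gamma(L)$ be the set of elements of $A'$ that lie outside $S_1\cup S_2$ or are paired with a vertex of $L\cup\inn(L)$. No pair lies inside $A'$, so for $L\ne\varnothing$ some selection has exactly $|F(L)|-|\Gamma(L)|$ elements in $F(L)$. By \eqref{eq:adm}, $|\Gamma(L)|\ge|L|$. Hall's theorem gives distinct elements $a_y\in\Gamma(\{y\})$ for $y\in Y_0$. Let $A_*$ be the set of these elements.

Let $W$ be a selection of $\pi$. For each $y\in L$, either $a_y$ is missing from $W$ or its partner is, and these missing elements are distinct. So
\begin{equation}\label{eq:local}
|W\cap(A_*\cup L\cup\inn(L))|\le t_0+|\inn(L)|\qquad\text{for all nonempty }L\subseteq Y_0.
\end{equation}
In the same way, choose an $s_0$-subset $B_*$ of $B'$ for which the counterpart of \eqref{eq:local} holds for subsets of $X_0$.

Let $N$ be the matroid of Theorem~\ref{thm:N} obtained from the transversal pair of $T[P]$ and the sets $A_*$ and $B_*$. Form $N^+$ by adding the elements of $H-E(N)$ freely. We claim that the bases of $N^+$ are the $|P|$-sets $W\ne P$ that satisfy \eqref{eq:local} and its counterpart.

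To see this, note that $\widehat N$ is a transversal matroid whose sets are indexed by $P$. A vertex is adjacent to its own index and to those of its in-neighbors, the elements of $A_*$ are adjacent to $Y_0$, and those of $B_*$ are adjacent to $X_0$. Hall's condition is automatic for subsets of $P$, and for sets of size at most $|P|$ that meet both $A_*$ and $B_*$. For the other subsets, it amounts to \eqref{eq:local} and its counterpart. The claim follows. In particular, $S_1\cap H$ and $S_2\cap H$ are bases of $N^+$.

Suppose that $A_*\cup B_*\subseteq H$. Since $|H-P|\le|P|$, the pairs meeting $P$ then match $P$ with $A_*\cup B_*$, so $|P-S_i|=|(A_*\cup B_*)\cap S_i|$ for both $i$. Neither number is zero, and each of $A_*$ and $B_*$ lies in just one of the two bases. So these numbers are $s_0$ and $t_0$ in some order, contrary to the hypothesis.

Hence some $u\in A_*\cup B_*$ is not in $H$. It is not a coloop of $N$, so $N^+\backslash u$ is obtained by free extensions from $N\backslash u$, which is in $\SBO$ by Theorem~\ref{thm:N}. Thus $N^+|H\in\SBO$. Replace the pairs of $\pi$ inside $H$ by a strong ordering of $S_1\cap H$ and $S_2\cap H$ in $N^+|H$.

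Let $W$ be a selection of the new pairing. Then $W\cap H$ is a basis of $N^+$, so $P\not\subseteq W$. It remains to check \eqref{eq:adm}, and by symmetry it suffices to treat $F(L)$. If $L\subseteq Y_0$, then, since $W\cap A_*\subseteq H$, inequality \eqref{eq:local} gives
\[
|W\cap F(L)|\le t_0+|\inn(L)|+|A'-A_*|=t-1+|\inn(L)|.
\]
If $L\not\subseteq Y_0$, then $X_0\subseteq\inn(L)$ because $P$ is initial. So we may add $Y_0$ to $L$ without changing $\inn(L)$, and thereby assume that $P\subseteq F(L)$. The set $P\cup(W-H)$ is a selection of $\pi$, and it has at least as many elements in $F(L)$ as $W$ does. So $W$ satisfies \eqref{eq:adm}.
\end{proof}

\begin{theorem}\label{thm:main}
For every critical graph $\Delta$, the matroid $M(\Delta)$ has the following properties:
\begin{enumerate}
\item it is an excluded minor for $\BO$;
\item it is an excluded minor for $k$-$\BO$ if and only if $k<m(\Delta)$;
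\item it is an excluded minor for $\SBO$ if and only if $\Delta$ has no obstruction.
\end{enumerate}
\end{theorem}

\begin{proof}
We know that $M(\Delta)\notin\BO$, so Lemma~\ref{lem:test} applies. If $\Delta$ has no obstruction, then Proposition~\ref{prop:key} gives all three assertions. Assume that $\Delta$ has an obstruction.

Let $k<m(\Delta)$, and let $S_1$ and $S_2$ be intersecting bases. We must find a $k$-ordering. By Lemma~\ref{lem:clones} and induction on $|S_1-S_2|$, we may assume that neither $A'$ nor $B'$ meets both $S_1-S_2$ and $S_2-S_1$. Take an admissible pairing from Proposition~\ref{prop:key}.

If $|P-S_i|\le k$ for some $i$, apply Lemma~\ref{lem:repair}, so that no selection contains $P$. Next, if $|R\cap S_i|\le k$ for some $i$, apply the dual of that lemma, so that every selection meets $R$. The second change retains any pair inside $P$, so it does not undo the first. Now let $W$ be a selection with $|W-S_i|\le k$ for some $i$. If $W$ contained $P$, then $|P-S_i|\le k$, and we would have made the first change. Likewise $W$ meets $R$. By \eqref{eq:bases}, $W$ is a basis. This proves (1) and the sufficiency in (2).

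It remains to find two intersecting bases with no $m(\Delta)$-ordering. Let $s_0=|P\cap X|$ and $t_0=|P\cap Y|$. By duality, we may assume that $m(\Delta)=\min\{s_0,t_0\}$. Choose $z\in R\cap X$, and choose $A''\subseteq A'$ and $B''\subseteq B'$ with $|A''|=t-t_0-1$ and $|B''|=s-s_0-1$. Put
\[
S_1=A'\cup B''\cup(P\cap X)\cup\{z\},\qquad S_2=B'\cup A''\cup(P\cap Y)\cup\{z\}.
\]
Both sets have size $r$, and $\kappa(S_1)=\kappa(S_2)=0$. Any arc of $T[R]$ with head $z$ is a backward arc that enters both. So both are bases, by Lemma~\ref{lem:adm} and \eqref{eq:bases}.

By Lemma~\ref{lem:forced}, every $1$-ordering pairs $P\cap Y$ with $A'-A''$ and $P\cap X$ with $B'-B''$. It therefore has a selection $W\supseteq P$ with $|W-S_1|=t_0$ and $|W-S_2|=s_0$. Since $W$ is not a basis, there is no $m(\Delta)$-ordering.
\end{proof}

\section{The other excluded minors for $\BO$}\label{sec:others}

Every excluded minor for $\BO$ carries some critical graph. This is due to Ingleton; for a proof, see \cite[Lemmas 2.3 and 3.4 and Proposition 3.7]{bs}. Ingleton asserted that all excluded minors arise as specializations of his matroids. The next theorem gives a precise form of this assertion, and it shows that the cyclic flats $P$ and $E-R$ chosen by Bonin and Savitsky are forced. The case without obstructions is in \cite[Section 5.2]{bs}.

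\begin{theorem}\label{thm:freest}
If an excluded minor $M$ for $\BO$ carries $\Delta$, then every basis of $M$ is a basis of $M(\Delta)$. Thus $M(\Delta)$ is the unique freest excluded minor for $\BO$ that carries $\Delta$.
\end{theorem}

\begin{proof}
In $M$, the set $F(L)$ is spanned by $A'\cup\inn(L)$, and similarly for $F(K)$. So every basis of $M$ is admissible, and we may assume that $\Delta$ has an obstruction.

Let $U=V-R$, and suppose that $E-R=A'\cup B'\cup U$ spans $M$. Since $U$ is initial, $U\cap Y$ is spanned by $A'\cup(U\cap X)$. So the latter set extends to a basis $S_1$ by elements of $B'$. Likewise $B'\cup(U\cap Y)$ extends to a basis $S_2$ by adding $t-|U\cap Y|\ge1$ elements of $A'$. These bases intersect, so they have a $1$-ordering. Lemma~\ref{lem:forced} now gives the contradiction $|U\cap Y|\le|A'-S_2|=|U\cap Y|-1$.

So every basis of $M$ meets $R$. The dual $M^*$ is an excluded minor that carries $\Delta^{\op}$ \cite[Proposition 3.6]{bs}. Hence every basis of $M^*$ meets $P$; that is, no basis of $M$ contains $P$. The result follows from \eqref{eq:bases} and Theorem~\ref{thm:main}.
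\end{proof}

These specializations can be as complicated as base-orderable matroids themselves. To show this, we place a given matroid on one of the six parts of the matroids $M_\alpha$ of \cite[Section 8]{bs}.

\begin{theorem}\label{thm:universal}
Let $\mcC$ be $k$-$\BO$ or $\SBO$. Every matroid $G\in\mcC$ is a minor of an excluded minor for $\mcC$ that is not base-orderable.
\end{theorem}

\begin{proof}
After a free coextension, we may assume that $G$ is loopless and has rank $\rho\ge1$. Let $c-1$ be its nullity. Let $E$ be the disjoint union of six sets $E_{ij}=E_{ji}$, for distinct $i,j\in\{1,2,3,4\}$, where $E_{34}=E(G)$ and
\[
|E_{12}|=2c-1,\qquad |E_{13}|=|E_{14}|=|E_{23}|=c,\qquad |E_{24}|=\rho.
\]
We define matroids $M_1,\dots,M_4$ on $E$ so that the set of non-loops of $M_i$ is $\bigcup_jE_{ij}$. On this set, $M_i$ is uniform of rank $c$ for $i\le3$, while $M_4$ is $G$ with $E_{14}\cup E_{24}$ added freely. Let $r_i$ be the rank function of $M_i$, and let $c_i$ be its rank. Put $r=3c+\rho-1$, so that $|E|=2r$ and $\sum_ic_i=r+1$.

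The function $\sum_ir_i-1$ is increasing and submodular. So there is a matroid $M$ on $E$ in which $S$ is independent if and only if $\sum_ir_i(Z)\ge|Z|+1$ for all nonempty $Z\subseteq S$ \cite[Section 11.1]{oxley}. Its rank is at most $r$, and each independent $r$-set spans all four matroids $M_i$.

Conversely, let $S$ be an $r$-set that spans all four. Let $\varnothing\ne Z\subseteq S$, and let $I$ be the set of indices $i$ for which $Z$ spans $M_i$. If $|I|\ge3$, then $\sum_ir_i(Z)\ge r+1-|S-Z|=|Z|+1$. Assume that $|I|\le2$. Let $\nu$ be the nullity of $Z\cap E_{34}$ in $G$ if $4\notin I$, and let $\nu=0$ otherwise. Then
\[
\sum_ir_i(Z)-|Z|=\Bigl(\sum_{i\in I}c_i-\sum_{\{i,j\}\subseteq I}|Z\cap E_{ij}|\Bigr)+\sum_{\{i,j\}\cap I=\varnothing}|Z\cap E_{ij}|-\nu.
\]
From the sizes of the six sets, the term in parentheses is at least $1$ if $I\ne\varnothing$, and at least $c$ if $3\in I$ and $4\notin I$. Since $\nu\le c-1$, the right side is positive if $3\in I$ or $4\in I$. If $3,4\notin I$, then the last sum includes $|Z\cap E_{34}|\ge\nu$, so the right side is positive when $I\ne\varnothing$. When $I=\varnothing$, it equals $|Z|-\nu$, which is positive because $G$ is loopless. Thus $S$ is independent.

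So the bases of $M$ are the $r$-sets that span every $M_i$. Two of them are
\[
A=E_{34}\cup E_{14}\cup E_{23}\quad\text{and}\quad B=E_{12}\cup E_{13}\cup E_{24}.
\]
Let $x\in E_{14}\cup E_{23}$ and $y\in E_{13}\cup E_{24}$. If $x\in E_{14}$, then $A-x+y$ fails to span $M_1$ when $y\in E_{24}$, and $B-y+x$ fails to span $M_3$ when $y\in E_{13}$. If $x\in E_{23}$, then $A-x+y$ fails to span $M_2$ when $y\in E_{13}$, and $B-y+x$ fails to span $M_4$ when $y\in E_{24}$. So a $1$-ordering of $A$ and $B$ would pair the $c+\rho$ elements of $E_{13}\cup E_{24}$ with the $c+\rho-1$ elements of $E_{34}$. Hence $M\notin\BO$.

Let $e\in E$. By Lemma~\ref{lem:union}, every basis of $M/e$ is independent in $\bigvee_i(M_i/e)$. This union therefore has rank $r-1$, the sum of the ranks of its terms. So each of its bases, together with $e$, spans every $M_i$. Thus $M/e=\bigvee_i(M_i/e)\in\mcC$, and $M$ is an excluded minor for $\mcC$ by Lemma~\ref{lem:test}.

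Finally, the set $E_{12}\cup E_{13}$ has size $r-\rho$, spans $M_1$, $M_2$, and $M_3$, and consists of loops of $M_4$. Contracting it and restricting to $E_{34}$ gives $G$.
\end{proof}

We have not determined which weak-map images of $M(\Delta)$ are excluded minors, and Theorem~\ref{thm:universal} suggests that no simple list exists. We also leave open a question about gammoids. The matroids $M_\alpha$ are excluded minors for that class \cite[Theorem 8.1]{bs}. If $\Delta$ has no obstruction, the proof of Lemma~\ref{lem:vertex} shows that $M(\Delta)/z$ and $M(\Delta)\backslash z$ are gammoids for every vertex $z$. We do not know whether the same is true for the elements of $A'\cup B'$.

\end{document}
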